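\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n_+}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\type}{type}

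\title[Principal subspaces and the Chevalley involution]{Principal subspaces and the Chevalley involution on parafermion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69; Secondary 17B67, 11P84, 11F03}
\keywords{Principal subspace, parafermion vertex algebra, Chevalley involution, twining character, functional model, Nahm sum}

\begin{document}
\begin{abstract}
We prove Milas's conjecture that, for a simply-laced Lie algebra, the
character of the level $k$ principal subspace evaluated at $q^2$ is the trace
of the Chevalley involution on the parafermion algebra of level $2k+1$. The
conjecture was known in type $A$ and for $k=1$, and was open in types $D$ and
$E$ for every $k\ge2$.

We deduce it from a positive fermionic formula for this trace, valid for every
simple Lie algebra and every positive integral level. The proof uses a
functional model of the parafermion algebra, filtered so that the involution
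permutes the graded pieces. In the simply-laced case at level $2k+1$ these
pieces assemble into two copies of the level $k$ principal subspace, and the
involution exchanges the copies.
\end{abstract}
\maketitle

\section{Introduction}

An integrable vacuum module of an affine Lie algebra contains two subalgebras
with fermionic character formulas: the principal subspace of Feigin and
Stoyanovsky \cite{FS}, and the parafermion algebra, whose study goes back to
\cite{ZF,LP}. At a fixed level the second formula is a limit of the first.
Milas \cite{Mi} recently proposed a relation of another kind, which changes the
level from $k$ to $2k+1$ and involves the Chevalley involution.

Let $\g$ be a simple Lie algebra of rank $r$, with Cartan subalgebra $\h$ and
positive nilpotent subalgebra $\n$. For positive integers $k$ and $\ell$, put
\begin{equation}\label{eq:intro-spaces}
\begin{aligned}
 W_k&=U(\n\otimes t^{-1}\C[t^{-1}])\vac\subset L_k(\g),\\
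 K(\g,\ell)&=\{v\in L_\ell(\g): h(j)v=0\text{ for }h\in\h,\ j\ge0\}.
\end{aligned}
\end{equation}
Write $H_{\g,k}(q)=\Tr_{W_k}q^{L_0}$. If $\g$ is simply laced with Cartan
matrix $(a_{ij})$, this is the Nahm sum \cite{G1,BK}
\begin{equation}\label{eq:intro-nahm}
 H_{\g,k}(q)=\sum_{n\in\Z_{\ge0}^{rk}}
 \frac{q^{\frac12\sum_{i,j=1}^r\sum_{a,b=1}^k a_{ij}\min(a,b)\,n_{ia}n_{jb}}}
 {\prod_{i,a}(q;q)_{n_{ia}}}.
\end{equation}
The Chevalley involution $\sigma$, given by $e_i\mapsto-f_i$,
$f_i\mapsto-e_i$ and $h\mapsto-h$, acts on $L_\ell(\g)$ and preserves
$K(\g,\ell)$.

Our first main result is the identity conjectured in \cite[(1.20)]{Mi}.

\begin{theorem}\label{thm:main}
Let $\g$ be of type $A$, $D$ or $E$. For every $k\ge1$,
\[
 H_{\g,k}(q^2)=\Tr_{K(\g,2k+1)}\sigma q^{L_0}.
\]
\end{theorem}

Milas proved this in type $A$ for all $k$, and in types $D$ and $E$ for $k=1$,
in the second part of his work; see the account in \cite[Section~1.11]{Mi}. For
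$k=1$ he degenerates the level three parafermion space to a generalized
principal subspace with two generators for each simple root, which $\sigma$
exchanges. The idea of computing the trace on a $\sigma$-equivariant
degeneration is his. In types $D$ and $E$ with $k\ge2$ the identity was
supported by numerical evidence.

We construct such a degeneration at every level, and neither the parity of the
level nor the type of $\g$ plays a role in the construction. Normalize the
invariant form so that long roots have squared length two. For the simple roots
$\alpha_1,\dots,\alpha_r$, set
\begin{equation}\label{eq:B}
 \nu_i=\frac2{(\alpha_i,\alpha_i)},\qquad \ell_i=\nu_i\ell,\qquad
 B_{ia,jb}=(\alpha_i,\alpha_j)\min(\nu_ja,\nu_ib).
\end{equation}

\begin{theorem}\label{thm:general}
For every simple Lie algebra $\g$ and every $\ell\ge1$,
\begin{equation}\label{eq:general}
 \Tr_{K(\g,\ell)}\sigma q^{L_0}
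 =\sum_{n}\frac{q^{\sum B_{ia,jb}\,n_{ia}n_{jb}}}
 {\prod_{a<\ell_i/2}(q^2;q^2)_{n_{ia}}\ \prod_{a=\ell_i/2}(q;q)_{2n_{ia}}}.
\end{equation}
Here $n=(n_{ia})$ runs over the families of nonnegative integers indexed by
$1\le i\le r$ and $1\le a\le\ell_i/2$.
\end{theorem}

If $\g$ is simply laced and $\ell=2k+1$, the second product is empty and
\eqref{eq:general} is \eqref{eq:intro-nahm} at $q^2$. Thus
Theorem~\ref{thm:main} is a special case.

The proof uses the functional model method of \cite{FS}. We describe a linear
functional on $K(\g,\ell)$ by its correlation functions with the fields
$e_i(z)^a$ and $f_i(z)^a$. By a relation of Lepowsky and Primc \cite{LP},
$e_i(z)^a$ and $f_i(z)^{\ell_i-a}$ differ by a lattice vertex operator, so they
represent the same particle. We give this particle the degree $a(\ell_i-a)$.
The symmetry of the degree makes the resulting filtration $\sigma$-stable. Its
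strict concavity produces the zeros that are usually obtained from the Gordon
filtration \cite{FS,FJMMT}. This bounds each graded piece from above by a space
of symmetric polynomials, and the known character of the principal subspace
gives a matching lower bound. On a piece preserved by $\sigma$, we represent
half of the particles by powers of the $e_i(z)$ and the other half by powers of
the $f_i(z)$. The involution then exchanges two sets of variables, and no
cocycle has to be computed.

For simply-laced $\g$, the argument shows that as a graded $\langle\sigma\rangle$-module
\[
 K(\g,2k+1)\cong\bigoplus_{\mu-\mu'\in(2k+1)Q}W_k[\mu]\otimes W_k[\mu'],
\]
where $Q$ is the root lattice, the degrees are suitably shifted, and $\sigma$
exchanges the factors (Corollary~\ref{cor:square}). The sums
\eqref{eq:intro-nahm} and \eqref{eq:general} also inherit modularity from the
affine vertex algebra (Corollary~\ref{cor:modular}).

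Notation and the lower bound are in Section~\ref{sec:prelim}. We build the
functional model in Section~\ref{sec:model} and determine its associated graded
space in Section~\ref{sec:filtration}. Both theorems are proved in
Section~\ref{sec:involution}, and their consequences are drawn in
Section~\ref{sec:consequences}.

\section{Notation, quadratic forms, and a lower bound}\label{sec:prelim}

\subsection{Parafermion algebras and grading}
Identify $\h$ with $\h^*$ by the invariant form. Then
$\alpha_i^\vee=\nu_i\alpha_i$ and $a_{ij}=\nu_i(\alpha_i,\alpha_j)$, and the
Chevalley generators satisfy $[e_i,f_i]=\alpha_i^\vee$. Fix $\ell\ge1$ and
write $V=L_\ell(\g)$ and $K=K(\g,\ell)$. The vector $e_i(-1)^a\vac$ is nonzero
exactly when $a\le\ell_i$. We denote the translation operator by $T$, the
component of $L_0$-degree $d$ by $V_d$, and the $\h$-weight space of weight
$\mu$ by $V[\mu]$. Characters are not shifted by the central charge, and
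inequalities between power series are coefficientwise.

The Heisenberg subalgebra gives the standard decomposition
\begin{equation}\label{eq:heis}
 V[0]=S(\h\otimes t^{-1}\C[t^{-1}])\otimes K.
\end{equation}
Restriction to $K$ therefore identifies the graded dual of $K$ with
\begin{equation}\label{eq:dual}
 K^*=\Bigl\{\varphi\in\bigoplus_{d\ge0}V_d^*:
 \varphi\circ h(-j)=0\text{ for }h\in\h,\ j\ge0\Bigr\}.
\end{equation}
The involution acts on $K^*$ by $\varphi\mapsto\varphi\circ\sigma$, with the
same graded trace as on $K$. Since $\sigma V[\mu]=V[-\mu]$, \eqref{eq:heis}
also gives
\begin{equation}\label{eq:trace-V}
 \Tr_K\sigma q^{L_0}=(-q;q)_\infty^r\,\Tr_V\sigma q^{L_0}.
\end{equation}

\subsection{The parafermionic quadratic form}
For $0\le a\le\ell_i$ and $0\le b\le\ell_j$, put $x=a/\ell_i$, $y=b/\ell_j$ and
\begin{equation}\label{eq:G}
 G_{ia,jb}=B_{ia,jb}-\frac{ab}{\ell}(\alpha_i,\alpha_j)
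 =\ell\,(\alpha_i^\vee,\alpha_j^\vee)\bigl(\min(x,y)-xy\bigr).
\end{equation}
This number vanishes if $a\in\{0,\ell_i\}$, and it is unchanged by
$(a,b)\mapsto(\ell_i-a,\ell_j-b)$. Let
\[
 I=\{(i,a):1\le i\le r,\ 0<a<\ell_i\}.
\]
On $I$, the matrix $G$ is the Gram matrix of the linearly independent vectors
$\sqrt\ell\,\alpha_i^\vee\otimes(\chi_{[0,x]}-x)$ in
$\h_{\mathbb R}\otimes L^2[0,1]$, where $\chi$ denotes a characteristic
function. Hence it is positive definite.

For a family $m=(m_{ia})$ of nonnegative integers, write
\[
 B(m)=\sum B_{ia,jb}\,m_{ia}m_{jb},\qquad
 \mu(m)=\sum a\,m_{ia}\alpha_i,\qquad
 (q)_m=\prod(q;q)_{m_{ia}},
\]
and define $G(m)$ in the same way as $B(m)$. Thus
$G(m)=B(m)-(\mu(m),\mu(m))/\ell$. We call $m\in\Z_{\ge0}^I$ \emph{neutral} if
$\ell_i$ divides $\sum_a a\,m_{ia}$ for every $i$, and we set
\[
 N(q)=\sum_{m\text{ neutral}}\frac{q^{G(m)/2}}{(q)_m}.
\]

\subsection{A lower bound}
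We use the following formula. It is due to Georgiev \cite{G1} in type $A$, to
Butorac \cite{B1,B2,B3} in types $B$, $C$ and $G_2$, and to Butorac and
Ko\v zi\'c \cite{BK} in types $D$, $E$ and $F_4$; see also \cite{BKP}.

\begin{theorem}\label{thm:principal}
For every weight $\mu$,
\[
 \ch W_\ell[\mu]=\sum_{\mu(m)=\mu}\frac{q^{B(m)/2}}{(q)_m},
\]
where $m=(m_{ia})$ is indexed by $1\le i\le r$ and $1\le a\le\ell_i$.
\end{theorem}

\begin{lemma}\label{lem:lower}
One has $(q;q)_\infty^{-r}\ch K\ge(q;q)_\infty^{-r}N(q)$.
\end{lemma}
\begin{proof}
Let $\gamma=\sum\gamma_i\alpha_i^\vee$ with $\gamma_i\in\Z_{\ge0}$. By
\eqref{eq:heis} and the invariance of the character of $V$ under the affine
Weyl group,
\[
 (q;q)_\infty^{-r}\ch K=\ch V[0]=q^{-\ell(\gamma,\gamma)/2}\ch V[\ell\gamma]
 \ge q^{-\ell(\gamma,\gamma)/2}\ch W_\ell[\ell\gamma].
\]
Apply Theorem~\ref{thm:principal}. A family with $\mu(m)=\ell\gamma$ consists
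of a neutral $m'\in\Z_{\ge0}^I$ and the entries
\[
 m_{i,\ell_i}=\gamma_i-\frac1{\ell_i}\sum_{a<\ell_i}a\,m'_{ia},
\]
which must be nonnegative. For such a family,
$B(m)-\ell(\gamma,\gamma)=G(m)=G(m')$. The right-hand side above is therefore
\[
 \sum_{m'}\frac{q^{G(m')/2}}{(q)_{m'}\prod_i(q;q)_{m_{i,\ell_i}}}.
\]
As all $\gamma_i$ tend to infinity, this converges coefficientwise to
$(q;q)_\infty^{-r}N(q)$.
\end{proof}

\section{A functional model for the parafermion algebra}\label{sec:model}

\subsection{Letters}
We call the vectors
\[
 u^+_{i,a}=e_i(-1)^a\vac,\qquad u^-_{i,a}=f_i(-1)^a\vac
 \qquad(0\le a\le\ell_i)
\]
\emph{letters}. The letter $u^\pm_{i,a}$ has weight $\pm a\alpha_i$ and degree
$a$, and it is annihilated by $h(j)$ for $h\in\h$ and $j>0$. Since the modes of
$e_i$ commute, as do those of $f_i$,
\begin{equation}\label{eq:merge}
 Y(u^\pm_{i,1},z)u^\pm_{i,a}=u^\pm_{i,a+1}+O(z)\qquad(0\le a<\ell_i).
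\end{equation}
A letter is \emph{inert} if $a\in\{0,\ell_i\}$, and \emph{active} otherwise.
Its \emph{type} is defined by
\[
 \type u^+_{i,a}=(i,a),\qquad \type u^-_{i,a}=(i,\ell_i-a).
\]
The types of the active letters are the elements of $I$. For letters $v$ and
$v'$, put
\begin{equation}\label{eq:A}
 A(v,v')=G_{\type v,\type v'}+\frac1\ell(\wt v,\wt v').
\end{equation}
The first term vanishes if either letter is inert. From \eqref{eq:G} we get
\begin{equation}\label{eq:A-values}
\begin{aligned}
 A(u^\pm_{i,a},u^\pm_{j,b})&=B_{ia,jb},\\
 A(u^+_{i,a},u^-_{j,b})&=-(\alpha_i,\alpha_j)\max(0,\ \nu_ja+\nu_ib-\nu_i\nu_j\ell).
\end{aligned}
\end{equation}
These are integers, and $A(v,v)$ is twice the degree of $v$. Note also that
\begin{equation}\label{eq:A-zero}
 A(u^+_{i,a},u^-_{j,b})=0\qquad\text{if }a\le\ell_i/2\text{ and }b\le\ell_j/2.
\end{equation}

The next lemma is a form of the relation of Lepowsky and Primc \cite{LP}. We
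include a proof of the version that we need. For $\beta\in\h$, write
$\beta(z)_+=\sum_{j\ge0}\beta(j)z^{-j-1}$ and
$\beta(z)_-=\sum_{j<0}\beta(j)z^{-j-1}$.

\begin{lemma}\label{lem:letters}
\leavevmode
\begin{enumerate}
\item If $v$ is an inert letter of weight $\beta$, then
\[
 \ell\,\partial_zY(v,z)=\beta(z)_-Y(v,z)+Y(v,z)\beta(z)_+.
\]
\item For $0\le a\le\ell_i$ there is a constant $c\ne0$ such that
\[
 Y(u^-_{i,\ell_i},z)u^+_{i,a}=z^{-2a}\bigl(c\,u^-_{i,\ell_i-a}+O(z)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion says that $\ell\,Tv=\beta(-1)v$, which is clear for
$v=\vac$. For $v=u^+_{i,\ell_i}$ we have $\beta=\ell\alpha_i^\vee$, and
\[
 0=f_i(0)e_i(-1)^{\ell_i+1}\vac=(\ell_i+1)\bigl(Tv-\alpha_i^\vee(-1)v\bigr).
\]
Applying $\sigma$ gives the case $v=u^-_{i,\ell_i}$.

For the second assertion, $Y(u^-_{i,\ell_i},z)u^+_{i,a}$ is nonzero because $V$
is simple \cite[Proposition~11.9]{DL}. Let $z^sw$ be its lowest nonzero term.
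Apply (1), with $\beta=-\ell\alpha_i^\vee$, to $u^+_{i,a}$. We have
$\beta(z)_+u^+_{i,a}=-2a\ell z^{-1}u^+_{i,a}$, and $\beta(z)_-$ has no negative
powers of $z$. Comparing the coefficients of $z^{s-1}$ gives $s=-2a$. Thus $w$
has degree $\ell_i-a$ and weight $-(\ell_i-a)\alpha_i$, and it lies in the
vertex subalgebra generated by the currents $e_i$, $f_i$ and $\alpha_i^\vee$.
The only PBW monomial in these currents with this degree and weight is
$f_i(-1)^{\ell_i-a}\vac$.
\end{proof}

\subsection{Reduced correlation functions}
A \emph{word} is a finite sequence $\bv=(v_1,\dots,v_s)$ of letters whose
weights sum to zero. For $\varphi\in K^*$, put
\[
 C_\bv(\varphi)=\varphi\bigl(Y(v_1,z_1)\cdots Y(v_s,z_s)\vac\bigr).
\]
We use the standard properties of such series \cite[Section~3.5]{FHL}. Each is
the expansion of a rational function with poles only on the diagonals
$z_p=z_{p'}$, and we identify it with this function. The function does not
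change if the letters are permuted together with their variables. Its Laurent
expansion in $z_p-z_{p+1}$ is obtained by replacing the two corresponding
fields by $Y(Y(v_p,z_p-z_{p+1})v_{p+1},z_{p+1})$. Define
\begin{equation}\label{eq:S}
 \Delta_\bv=\prod_{p<p'}(z_p-z_{p'})^{A(v_p,v_{p'})},\qquad
 S_\bv(\varphi)=\frac{C_\bv(\varphi)}{\Delta_\bv}.
\end{equation}
Permuting the letters with their variables changes $S_\bv(\varphi)$ by a sign
that does not depend on $\varphi$.

\begin{lemma}\label{lem:inert}
The function $S_\bv(\varphi)$ does not depend on the variables of the inert
letters.
\end{lemma}
\begin{proof}
We may assume that the inert letter is $v_1$. Let $\beta$ be its weight, and
differentiate $C_\bv(\varphi)$ using Lemma~\ref{lem:letters}(1). The term
containing $\beta(z_1)_-$ vanishes by \eqref{eq:dual}. In the other term, move
$\beta(z_1)_+$ to the vacuum by means of
\[
 [\beta(z_1)_+,Y(v_p,z_p)]=\frac{(\beta,\wt v_p)}{z_1-z_p}\,Y(v_p,z_p).
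\]
Since $A(v_1,v_p)=(\beta,\wt v_p)/\ell$, we obtain
\[
 \partial_{z_1}C_\bv(\varphi)=\sum_{p>1}\frac{A(v_1,v_p)}{z_1-z_p}\,C_\bv(\varphi).
\]
The function $\Delta_\bv$ satisfies the same equation.
\end{proof}

The \emph{content} of a word is the family $m\in\Z_{\ge0}^I$ in which $m_{ia}$
is the number of active letters of type $(i,a)$. It is neutral, because a
letter of type $(i,a)$ has weight $a\alpha_i$ modulo $\Z\ell_i\alpha_i$.
Conversely, let $m$ be neutral. The \emph{standard word} of content $m$
consists of $m_{ia}$ consecutive copies of $u^+_{i,a}$ for each $(i,a)\in I$,
taken in a fixed order, followed by $\ell_i^{-1}\sum_aa\,m_{ia}$ copies of
$u^-_{i,\ell_i}$ for each $i$. We write $S_m(\varphi)$ for the function
\eqref{eq:S} of this word. It depends on $m_{ia}$ variables of each type
$(i,a)$. It is symmetric in the variables of a given type, since
$A(u^+_{i,a},u^+_{i,a})=2a$ is even.

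\begin{proposition}\label{prop:content}
Let $\bv$ be a word of content $m$, and identify the variables of its active
letters with those of $S_m$ according to their types. There is a constant
$c_\bv\ne0$ such that
\[
 S_\bv(\varphi)=c_\bv\,S_m(\varphi)\qquad\text{for all }\varphi\in K^*.
\]
\end{proposition}
\begin{proof}
Suppose that $\bv$ contains two consecutive letters $u^-_{i,\ell_i}$ and
$u^+_{i,a}$, with variables $y$ and $z$. Let $\bw$ be the word in which they
are replaced by the single letter $u^-_{i,\ell_i-a}$, with variable $z$. By
Lemma~\ref{lem:letters}(2),
\[
 \lim_{y\to z}(y-z)^{2a}C_\bv(\varphi)=c\,C_\bw(\varphi).
\]
The new letter has the same type as $u^+_{i,a}$, and its weight is the sum of
the two old weights. By \eqref{eq:A}, for every letter $v$,
\[
 A(u^-_{i,\ell_i},v)+A(u^+_{i,a},v)=A(u^-_{i,\ell_i-a},v).
\]
Moreover $A(u^-_{i,\ell_i},u^+_{i,a})=-2a$. Hence
$\lim_{y\to z}(y-z)^{2a}\Delta_\bv=\Delta_\bw$. As $S_\bv(\varphi)$ is
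independent of $y$, it follows that $S_\bv(\varphi)=c\,S_\bw(\varphi)$.

Now start from any word. Use this move in reverse to replace each active letter
$u^-_{i,b}$ by the pair $u^-_{i,\ell_i},u^+_{i,\ell_i-b}$. Next, after
permuting the letters, use the move with $a=\ell_i$ to cancel pairs
$u^-_{i,\ell_i},u^+_{i,\ell_i}$ for as long as possible. Delete all copies of
$\vac$, which does not affect $S_\bv$. Since the weights sum to zero, no letter
$u^+_{i,\ell_i}$ is left, and the remaining word is a permutation of the
standard one. Each step multiplies $S_\bv(\varphi)$ by a nonzero constant
independent of $\varphi$.
\end{proof}

\begin{lemma}\label{lem:separate}
If $\varphi\in K_d^*$, then $S_m(\varphi)$ is homogeneous of degree
$d-G(m)/2$. If $S_m(\varphi)=0$ for every neutral $m$, then $\varphi=0$.
\end{lemma}
\begin{proof}
For a word $\bv$ of content $m$, the function $C_\bv(\varphi)$ is homogeneous
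of degree $d-\frac12\sum_pA(v_p,v_p)$. Since the weights sum to zero,
\eqref{eq:A} gives
\begin{equation}\label{eq:sumA}
 \sum_{p,p'}A(v_p,v_{p'})=G(m),
\end{equation}
where the sum is over all ordered pairs. This proves the first assertion.

If all $S_m(\varphi)$ vanish, then so do all $C_\bv(\varphi)$, by
Proposition~\ref{prop:content}. The letters $u^\pm_{i,1}$ generate the vertex
algebra $V$. Hence $V[0]$ is spanned by the coefficients of the series
$Y(v_1,z_1)\cdots Y(v_s,z_s)\vac$, where $\bv$ runs over the words in these
letters. Thus $\varphi$ vanishes on $V[0]$, and therefore on $V$.
\end{proof}

\section{The filtration and its associated graded space}\label{sec:filtration}

\subsection{Polynomiality}
For a neutral $m$, put
\[
 D(m)=\sum_{(i,a)\in I}a(\ell_i-a)\,m_{ia}.
\]
If $m$ is the content of a word, each letter $u^\pm_{i,a}$ of that word, active
or inert, contributes $a(\ell_i-a)$ to $D(m)$. Define
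\begin{equation}\label{eq:filtration}
 F^D=\{\varphi\in K^*:S_m(\varphi)=0\text{ whenever }D(m)<D\}\qquad(D\ge0).
\end{equation}
By Lemma~\ref{lem:separate}, these are graded subspaces with zero intersection.
They form a decreasing filtration with $F^0=K^*$, which is finite on each of
the finite-dimensional spaces $K_d^*$.

\begin{proposition}\label{prop:polynomial}
If $\varphi\in F^D$ and $D(m)=D$, then $S_m(\varphi)$ is a polynomial.
\end{proposition}
\begin{proof}
The only possible poles lie on the diagonals $z=w$, where $z$ and $w$ are
variables of types $(i,a)$ and $(j,b)$ in $I$. Fix such a diagonal. By
Proposition~\ref{prop:content}, we may work with any word $\bv$ of content $m$.
If $v$ and $v'$ are its letters with variables $z$ and $w$, we must show that
$C_\bv(\varphi)$ has order at least $A(v,v')$ along $z=w$.

\medskip\noindent\emph{Distinct simple roots.}
Let $i\ne j$, and take $v=u^+_{i,a}$ and $v'=u^+_{j,b}$. Then
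$A(v,v')=\max(a_{ij}b,\,a_{ji}a)$. We have
\[
 e_j(p)\,u^+_{i,a}=\sum_{s=0}^a\binom as\,e_i(-1)^{a-s}
 \bigl((-\ad e_i)^se_j\bigr)(p-s)\vac.
\]
The terms with $s\le p$ vanish because a nonnegative mode kills $\vac$. Those
with $s>-a_{ij}$ vanish by the Serre relation. Thus $e_j(p)u^+_{i,a}=0$ for
$p\ge-a_{ij}$.

Replace $v'$ by $b$ copies of $u^+_{j,1}$, with variables $w_1,\dots,w_b$. The
resulting correlation function has a pole of order at most $-a_{ij}$ on each
diagonal $w_s=z$. By \eqref{eq:merge}, it has no pole on the diagonals
$w_s=w_{s'}$, and it restricts to $C_\bv(\varphi)$ on $w_1=\dots=w_b=w$. Hence
$C_\bv(\varphi)$ has order at least $a_{ij}b$ along $z=w$. By symmetry, its
order is also at least $a_{ji}a$.

\medskip\noindent\emph{Equal simple roots.}
Let $i=j$. If $a+b\le\ell_i$, take $v=u^+_{i,a}$ and $v'=u^+_{i,b}$. Otherwise
take $v=u^-_{i,\ell_i-a}$ and $v'=u^-_{i,\ell_i-b}$, adding inert letters so
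that the weights sum to zero. In both cases, after possibly interchanging the
two letters,
\[
 v=u^\epsilon_{i,a'},\qquad v'=u^\epsilon_{i,b'},\qquad
 a'\ge b',\qquad M:=a'+b'\le\ell_i
\]
for one sign $\epsilon$. Then $A(v,v')=2b'$.

Replace $v$ and $v'$ by $M$ copies of $u^\epsilon_{i,1}$, and let
$\Phi(x_1,\dots,x_M)$ be the resulting correlation function, with the remaining
variables regarded as parameters. It is symmetric in $x_1,\dots,x_M$ and has no
poles on the diagonals $x_s=x_{s'}$. For $0\le t\le M$, let $\bv(t)$ be
obtained from $\bv$ by replacing $v$ and $v'$ by $u^\epsilon_{i,M-t}$ and
$u^\epsilon_{i,t}$. Thus $\bv(b')=\bv$. By \eqref{eq:merge},
\begin{equation}\label{eq:taylor}
 C_{\bv(t)}(\varphi)
 =\Phi(\underbrace{w,\dots,w}_{t},\underbrace{z,\dots,z}_{M-t})
 =\sum_{s\ge0}P_s(t)\,(w-z)^s,
\end{equation}
where the coefficients $P_s(t)$ are rational functions of $z$ and the
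parameters.

Expand $\Phi$ in a Taylor series at $x_1=\dots=x_M=z$, and group the terms of
order $s$ according to the set of variables that are differentiated. By the
symmetry of $\Phi$, the contribution of such a set depends only on its size
$p$. Hence
\[
 P_s(t)=\sum_{p=0}^{\min(s,M)}\binom tp\,c_{s,p}
\]
with $c_{s,p}$ independent of $t$. So $P_s$ is a polynomial in $t$ of degree at
most $s$.

The two modified letters contribute $M\ell_i-t^2-(M-t)^2$ to the value of $D$
on the content of $\bv(t)$. This is strictly smaller than at $t=b'$ whenever
$t<b'$ or $t>a'$. Since $\varphi\in F^D$, Proposition~\ref{prop:content} shows
that \eqref{eq:taylor} vanishes for these $2b'$ values of $t$. Therefore
$P_s=0$ for $s<2b'$. Taking $t=b'$, we conclude that $C_\bv(\varphi)$ has order
at least $2b'$ along $z=w$.
\end{proof}

\begin{remark}
The second case is the usual multiplicity argument for the Gordon filtration
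\cite{FS,FJMMT}. We have used the formulation by polynomial interpolation in
$t$ given in \cite[Section~4]{AD}. The additional point here is the choice of
the sign $\epsilon$, which allows one filtration to treat both $a+b\le\ell_i$
and $a+b>\ell_i$.
\end{remark}

\subsection{The graded pieces}
Let $\Lambda_p$ be the ring of symmetric polynomials in $p$ variables. For a
neutral $m$, set
\[
 \cS_m=\bigotimes_{(i,a)\in I}\Lambda_{m_{ia}},
\]
graded by the polynomial degree plus $G(m)/2$. Its character is
$q^{G(m)/2}/(q)_m$.

\begin{theorem}\label{thm:graded}
For every $D\ge0$, the map
\[
 \Theta_D\colon F^D/F^{D+1}\longrightarrow
 \bigoplus_{\substack{m\text{ neutral}\\ D(m)=D}}\cS_m,\qquad
 \varphi\longmapsto\bigl(S_m(\varphi)\bigr)_m,
\]
is an isomorphism of graded vector spaces.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:polynomial} and Lemma~\ref{lem:separate}, the map is
well defined and preserves degrees. It is injective by \eqref{eq:filtration}.
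Summing over $D$ gives $N(q)-\ch K\ge0$. On the other hand,
Lemma~\ref{lem:lower} says that
\[
 (q;q)_\infty^{-r}\bigl(N(q)-\ch K\bigr)\le0.
\]
The first factor has nonnegative coefficients and constant term one. Hence
$\ch K=N(q)$, and every $\Theta_D$ is surjective.
\end{proof}

\begin{remark}
The equality $\ch K=N(q)$ is known. It is the charge zero part of the formula
conjectured by Kuniba, Nakanishi and Suzuki \cite{KNS} and proved in
\cite{LP,G2,BKP} by constructing quasi-particle bases. For our purpose the
point of Theorem~\ref{thm:graded} is its compatibility with $\sigma$.
\end{remark}

\section{The Chevalley involution}\label{sec:involution}

For a word $\bv$, let $\overline\bv$ be the word obtained by interchanging
$u^+_{i,a}$ and $u^-_{i,a}$ throughout. If $\bv$ has content $m$, then
$\overline\bv$ has content $\overline m$, where
\[
 \overline m_{ia}=m_{i,\ell_i-a}.
\]
Clearly $D(\overline m)=D(m)$.

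\begin{lemma}\label{lem:bar}
For every word $\bv$ and every $\varphi\in K^*$, one has
$S_\bv(\varphi\circ\sigma)=S_{\overline\bv}(\varphi)$. The filtration
\eqref{eq:filtration} is $\sigma$-stable, and under $\Theta_D$ the involution
maps $\cS_{\overline m}$ to $\cS_m$.
\end{lemma}
\begin{proof}
We have $\sigma u^\pm_{i,a}=(-1)^au^\mp_{i,a}$. Since the weights in $\bv$ sum
to zero, the letters $u^+$ and the letters $u^-$ have the same total degree.
The signs therefore cancel, and
$C_\bv(\varphi\circ\sigma)=C_{\overline\bv}(\varphi)$. By \eqref{eq:A-values},
$\Delta_{\overline\bv}=\Delta_\bv$. This proves the formula. By
Proposition~\ref{prop:content}, $S_m(\varphi\circ\sigma)$ is then a fixed
nonzero multiple of $S_{\overline m}(\varphi)$ with its variables relabelled.
The remaining assertions follow.
\end{proof}

Only the summands with $m=\overline m$ contribute to the trace. For such an
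$m$, the sum $\sum_aa\,m_{ia}$ is a multiple of $\ell_i$ if $\ell_i$ is odd,
and is congruent to $(\ell_i/2)\,m_{i,\ell_i/2}$ modulo $\ell_i$ if $\ell_i$ is
even. The neutral families with $m=\overline m$ are therefore parametrized by
the families $n$ of Theorem~\ref{thm:general}, through
\begin{equation}\label{eq:mn}
 m_{ia}=m_{i,\ell_i-a}=n_{ia}\quad(a<\ell_i/2),\qquad
 m_{ia}=2n_{ia}\quad(a=\ell_i/2).
\end{equation}
In this notation,
\begin{equation}\label{eq:fixed-piece}
 \cS_m=\bigotimes_{a<\ell_i/2}(\Lambda_{n_{ia}}\otimes\Lambda_{n_{ia}})\ \otimes
 \bigotimes_{a=\ell_i/2}\Lambda_{2n_{ia}}.
\end{equation}

\begin{proposition}\label{prop:flip}
Let $m$ and $n$ be related by \eqref{eq:mn}. Then $G(m)/2=B(n)$. On
\eqref{eq:fixed-piece}, the involution interchanges the two factors of each
$\Lambda_{n_{ia}}\otimes\Lambda_{n_{ia}}$ and acts as the identity on each
$\Lambda_{2n_{ia}}$.
\end{proposition}
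\begin{proof}
Let $v_1^+,\dots,v_s^+$ be a sequence containing $n_{ia}$ copies of $u^+_{i,a}$
for each $(i,a)$ with $1\le a\le\ell_i/2$. Let $v_1^-,\dots,v_s^-$ be the
corresponding letters $u^-_{i,a}$. Then
\[
 \bv=(v_1^+,\dots,v_s^+,v_1^-,\dots,v_s^-)
\]
is a word of content $m$. Denote its variables by $x=(x_1,\dots,x_s)$ and
$y=(y_1,\dots,y_s)$. By \eqref{eq:A-zero}, $A(v^+_p,v^-_{p'})=0$ for all $p$
and $p'$. Together with \eqref{eq:A-values} and \eqref{eq:sumA}, this gives
$G(m)=2B(n)$ and
\[
 \Delta_\bv=\Delta_{\overline\bv}
 =\prod_{p<p'}\bigl((x_p-x_{p'})(y_p-y_{p'})\bigr)^{A(v_p^+,v_{p'}^+)}.
\]
This product is invariant under the interchange of $x$ and $y$. The word
$\overline\bv$ is $\bv$ with its two halves interchanged, so
$C_{\overline\bv}(\varphi)(x,y)=C_\bv(\varphi)(y,x)$. Lemma~\ref{lem:bar} now
yields
\[
 S_\bv(\varphi\circ\sigma)(x,y)=S_\bv(\varphi)(y,x).
\]
The constant $c_\bv$ of Proposition~\ref{prop:content} occurs on both sides.
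Hence $\sigma$ acts on $\cS_m$ by interchanging $x$ and $y$. If $v_p^+$ has
type $(i,a)$, then $x_p$ has type $(i,a)$ and $y_p$ has type $(i,\ell_i-a)$.
For $a<\ell_i/2$ the interchange swaps the two corresponding tensor factors.
For $a=\ell_i/2$ it permutes variables of a single type, and so acts trivially
on symmetric polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The filtration $F^\bullet$ is $\sigma$-stable and finite in each degree, so the
trace can be computed on its associated graded space. By
Theorem~\ref{thm:graded} and Lemma~\ref{lem:bar}, it is the sum of the traces
on the spaces $\cS_m$ with $m=\overline m$. The interchange of factors on
$\Lambda_p\otimes\Lambda_p$ has graded trace $1/(q^2;q^2)_p$, and the identity
of $\Lambda_{2p}$ has graded trace $1/(q;q)_{2p}$. By
Proposition~\ref{prop:flip}, the trace on $\cS_m$ is the term of
\eqref{eq:general} indexed by $n$.
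\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here all $\nu_i$ equal $1$ and all $\ell_i$ equal $2k+1$. The index $a$ in
\eqref{eq:general} runs over $1,\dots,k$, the second product is empty, and
$B_{ia,jb}=a_{ij}\min(a,b)$. By Theorem~\ref{thm:principal} at level $k$, the
sum is $H_{\g,k}(q^2)$.
\end{proof}

\begin{example}
For $\g=\mathfrak{sl}_2$, the involution is conjugate to the inner automorphism
that fixes $\h$ and negates $e_1$ and $f_1$. The Weyl--Kac formula and
\eqref{eq:trace-V} give
\[
 \Tr_{K(\mathfrak{sl}_2,\ell)}\sigma q^{L_0}
 =\frac1{(q^2;q^2)_\infty}\sum_{j\in\Z}(-1)^{\ell j}q^{(\ell+2)j^2+j}.
\]
For odd $\ell$, Theorem~\ref{thm:general} thus recovers an Andrews--Gordon
identity in base $q^2$. For $\ell=4$ it reads
\[
 \sum_{n_1,n_2\ge0}\frac{q^{2n_1^2+4n_1n_2+4n_2^2}}{(q^2;q^2)_{n_1}(q;q)_{2n_2}}
 =\frac1{(q^2;q^2)_\infty}\sum_{j\in\Z}q^{6j^2+j}
 =1+q^2+2q^4+q^5+3q^6+\cdots.
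\]
\end{example}

\section{Consequences for principal subspaces}\label{sec:consequences}

\subsection{Two copies of the principal subspace}

\begin{corollary}\label{cor:square}
Let $\g$ be simply laced and let $\ell=2k+1$. Grade
\[
 E=\bigoplus_{\mu-\mu'\in\ell Q}W_k[\mu]\otimes W_k[\mu']
\]
by the total degree minus $(\mu-\mu',\mu-\mu')/2\ell$. There is an isomorphism
of graded vector spaces $K(\g,\ell)\cong E$ under which $\sigma$ becomes the
interchange of the two factors.
\end{corollary}
\begin{proof}
For $m\in\Z_{\ge0}^I$ and $1\le a\le k$, put $m^+_{ia}=m_{ia}$ and
$m^-_{ia}=m_{i,\ell-a}$. Let $\mu=\mu(m^+)$ and $\mu'=\mu(m^-)$. Then $m$ is
neutral exactly when $\mu-\mu'\in\ell Q$. Represent the types by the letters
$u^\pm_{i,a}$ with $a\le k$. Formulas \eqref{eq:A}--\eqref{eq:A-zero} give
\[
 G(m)=B(m^+)+B(m^-)-\frac1\ell(\mu-\mu',\mu-\mu').
\]
Hence $\ch E=N(q)=\ch K$, by Theorems~\ref{thm:principal} and
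\ref{thm:graded}. The interchange of factors has trace $H_{\g,k}(q^2)$ on $E$,
which is the trace of $\sigma$ on $K$ by Theorem~\ref{thm:main}. A
finite-dimensional representation of a group of order two is determined by its
character.
\end{proof}

\subsection{Modularity}
Let $q=e^{2\pi i\tau}$, and let $h^\vee$ be the dual Coxeter number. The
central charge of $V$ is $c=\ell\dim\g/(\ell+h^\vee)$.

\begin{corollary}\label{cor:modular}
The sum \eqref{eq:general}, multiplied by $q^{-(c-r)/24}$, is a modular
function for a congruence subgroup. If $\g$ is simply laced, the same holds for
\[
 q^{-\delta}H_{\g,k}(q),\qquad \delta=\frac{k\,r\,h^\vee}{24(2k+1+h^\vee)}.
\]
\end{corollary}
\begin{proof}
The vertex operator algebra $V$ is simple, self-dual, of CFT type and regular
\cite{DLM}. These properties pass to the fixed points of an automorphism of
finite order \cite{Miy,CM}, and in particular to $V^\sigma$. By \cite{DLN}, the
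normalized character of a vertex operator algebra with these properties is a
modular function for a congruence subgroup. The same is then true of
\[
 q^{-c/24}\Tr_V\sigma q^{L_0}=q^{-c/24}\bigl(2\ch V^\sigma-\ch V\bigr).
\]
Since $q^{1/24}(-q;q)_\infty=\eta(2\tau)/\eta(\tau)$, the first assertion
follows from \eqref{eq:trace-V} and Theorem~\ref{thm:general}. For simply-laced
$\g$ and $\ell=2k+1$, the formula $\dim\g=r(h^\vee+1)$ gives $c-r=48\delta$.
Apply Theorem~\ref{thm:main} and replace $\tau$ by $\tau/2$.
\end{proof}

In type $A$, the modularity of $H_{\g,k}$ goes back to Stoyanovsky, Warnaar and
Zudilin, and Creutzig and Garner; see \cite[Section~1.1]{Mi}. For $k=1$ in
types $D$ and $E$ it is due to Milas \cite{Mi}. The exponents in these types
are
\[
\begin{array}{c|cccc}
\g&D_r&E_6&E_7&E_8\\\hline
\rule{0pt}{18pt}\delta&\dfrac{kr(r-1)}{12(2k+2r-1)}&\dfrac{3k}{2k+13}&
\dfrac{21k}{4(2k+19)}&\dfrac{10k}{2k+31},
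\end{array}
\]
and for $k=1$ they agree with the values found in \cite{Mi}.

\begin{remark}
At an even level $\ell=2k$, in any type, the sum \eqref{eq:general} has the
same indices and exponents as $H_{\g,k}(q^2)$. It differs from that series by
the additional factor $1/(q;q^2)_{n_{ia}}$ at $a=\nu_ik$, for each $i$. These
factors come from the particles that are fixed by $\sigma$. Such particles are
absent precisely when every $\ell_i$ is odd.
\end{remark}

\end{document}
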